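\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:out}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\hMod}{\widehat{\operatorname{Mod}}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}

\title{Nielsen realization for reducible 3-manifolds}
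\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nielsen realization problem asks which finite groups of mapping classes of a manifold come from group actions. We answer this for closed, oriented, reducible 3-manifolds, both for subgroups of the mapping class group and for subgroups of the outer automorphism group of the fundamental group. Orientation-reversing elements are allowed.

A finite group of mapping classes determines an extension of the fundamental group, and this extension splits as a finite graph of groups. We show that realizability can be tested on any one reduced splitting. The vertex groups must act on the irreducible pieces with matching spin isotropy representations along the edges, and edge groups with isolated fixed points must satisfy a counting condition and a sign condition. The spin representations account for all sphere twists.
\end{abstract}

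\maketitle

\section{Introduction}

A theorem of Kerckhoff says that every finite subgroup of the mapping class group of a surface lifts to the diffeomorphism group \cite{Ke}. The \emph{Nielsen realization problem} asks which finite subgroups $G\le\Mod(M)=\pi_0\Diff(M)$ lift in this way for other manifolds $M$. Such subgroups are called \emph{realizable}. For irreducible 3-manifolds the problem has a long history. Realization holds for hyperbolic manifolds and for Haken manifolds that are not Seifert fibered \cite{Z82}, and it can fail for Seifert fibered ones \cite{RS}. For reducible 3-manifolds the problem has remained open; see \cite{BT} and the survey \cite{Survey}.

In this paper we give a necessary and sufficient condition. Let $M$ be closed, oriented and not prime, and put $\pi=\pi_1M$. (The prime reducible manifold $S^1\times S^2$ is treated in Remark~\ref{rmk:s1s2}.) A finite group $G\le\Mod(M)$ determines an extension $1\to\pi\to E\to G\to1$ and an orientation character $\e\colon E\to\{\pm1\}$. The group $E$ acts on a tree $T$ with finite edge groups, in a way that reflects the prime decomposition of $M$. We call $T$ a \emph{splitting}.

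The group $G$ also determines finitely many central extensions $\hat E$ of $E$ by $\Z/2$, its \emph{spin extensions}. There is exactly one unless all irreducible summands of $M$ are lens spaces. Roughly, a \emph{vertex model} $X=\bigsqcup X_v$ consists of actions of the vertex groups $\hat E_v$ on the spin bundles of 3-spheres and of the universal covers of the irreducible summands. At a point $x\in X$ fixed by a finite group $H$, such a model has an isotropy representation $\sigma_x\colon\hat H\to SU(2)$. Finally, $b(H)$ and $c(H)$ are two integers read off from the fixed subtree $T^H$. Section~\ref{sec:splittings} has the precise definitions.

\begin{introA}
Let $G\le\Mod(M)$ be finite, and let $T$ be any reduced splitting of $E$. Then $G$ is realizable if and only if some spin extension has a vertex model $X$ over $T$ with the following properties.
\begin{enumerate}
\item For every edge $e=[v,w]$, the group $E_e$ is the stabilizer of a point $x\in X_v$ and of a point $y\in X_w$, with $\sigma_y$ conjugate to $\sigma_x$ or to $\e\sigma_x$.
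\item Every isolated edge group $H$ satisfies $2b(H)+c(H)\le2$.
\item Let $H$ be an isolated edge group. If $x,y\in X^H$ lie in different noncompact components of $X$, then $\sigma_y\sim\e\sigma_x$. If $b(H)=1$, then $\sigma_{tx}\sim\sigma_x$ for all $x\in X^H$ and $t\in N_E(H)$.
\end{enumerate}
\end{introA}

Here $\sim$ denotes conjugacy, and an edge group is \emph{isolated} if its fixed points in $X$ are isolated. When $G$ preserves orientation the statement simplifies. Condition (3) then follows from (1), and ``isolated'' means ``non-cyclic'', so (2) is a condition on the group $E$ alone.

At a vertex with finite stabilizer, a vertex model is a choice among finitely many 4-dimensional representations. At the other vertices it is supplied by the classical theory of actions on aspherical 3-manifolds (Remark~\ref{rmk:vertices}). For $\#^n(S^1\times S^2)$, for instance, the criterion is a finite check on representations of finite groups.

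Discarding the spin data answers the problem for outer automorphisms, which is the form listed as open in \cite{Survey}.

\begin{introB}
Let $G\le\Out(\pi)$ be finite, let $E\le\Aut(\pi)$ be its preimage, and let $T$ be any reduced splitting of $E$. Then $G$ lifts to $\Diff(M)$ if and only if there is a plain vertex model over $T$ such that
\begin{enumerate}
\item for every edge $e=[v,w]$, the group $E_e$ is the stabilizer of a point of $X_v$ and of a point of $X_w$, with isomorphic tangent representations, and
\item every isolated edge group $H$ satisfies $2b(H)+c(H)\le2$.
\end{enumerate}
\end{introB}

Three earlier results are closest to ours. Zimmermann \cite{Z21} characterized the subgroups of $\Out(F_n)$ that act on $\#^n(S^1\times S^2)$ as those for which $E$ is the group of some closed handle-orbifold. That condition ranges over all splittings of $E$, and it does not see mapping classes. Chen and Tshishiku \cite{CT} solved the problem for groups consisting of sphere twists. Bregman and Tshishiku \cite{BT} proved that every finite $G\le\Mod(M)$ preserves a filling sphere system up to isotopy, and they proposed using this to reduce the problem to the irreducible pieces.

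Two difficulties remain once such a system is found. First, a realizable group may have no realization that preserves it (Example~\ref{ex:star}). Second, an action built from the pieces may differ from $G$ by sphere twists (Example~\ref{ex:twist}).

Our approach comes from the equivariant Laudenbach--Po\'enaru theorem of Meier and Scott \cite{MS}. They assemble a filling of an action from linear handles along an invariant sphere system. They then show that the choice of system is immaterial, by comparing two systems through a third, redundant one and applying theorems of Smale--Cerf type. We use this idea twice. Comparing cuts through a common enlargement lets a mapping class act on the irreducible summands, and this detects the twists about separating spheres. We also regard an action as a set of pieces joined by linear necks, and we determine what survives a change of sphere system. The system we want to reach need not be invariant under any action, so surgery on spheres is replaced by an argument with trees.

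Other ideas are borrowed as well. Encoding actions by graphs of groups goes back to McCullough, Miller and Zimmermann \cite{MMZ}. Using the frame bundle to detect twists about non-separating spheres is due to Brendle, Broaddus and Putman \cite{BBP}. The comparison of two splittings follows the theory of deformation spaces of trees \cite{GL}.

\subsection*{Organization}
Section~\ref{sec:background} sets up spin maps and shows how to recognize a mapping class. Section~\ref{sec:splittings} defines the terms in the main theorem, and Section~\ref{sec:main} proves it. Section~\ref{sec:out} proves Theorem~\ref{thm:out} and gives examples. Section~\ref{sec:questions} lists some questions.

\section{Background on spin maps and group actions}\label{sec:background}

Manifolds are smooth and oriented, and actions are smooth and properly discontinuous. A diffeomorphism $f$ has a sign $\e(f)=\pm1$, and a superscript $+$ denotes an orientation-preserving subgroup.

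We use three consequences of geometrization. A closed simply connected 3-manifold is $S^3$. A closed irreducible 3-manifold has universal cover $S^3$ or $\R^3$. A finite group action on $S^3$ is conjugate to a linear one \cite{DL}. We also use that a diffeomorphism of $S^2$ extends over $B^3$, uniquely up to isotopy rel boundary \cite{Sm,Ce}.

\subsection{Spin maps}
Let $X$ be a simply connected 3-manifold. Its bundle of positive frames has a unique connected double cover, the \emph{spin bundle}, with deck transformation $z$. A diffeomorphism $f$ acts on positive frames by $\e(f)Df$, and this map has two lifts to spin bundles.

A \emph{spin map} $f\colon N\to N'$ of closed connected 3-manifolds is a diffeomorphism together with a lift to the spin bundles of the universal covers. The spin maps covering the identity of $N$ form a central extension $\hat\pi_1N$ of $\pi_1N$ by $\langle z\rangle$. Conjugation by $f$ gives an isomorphism $f_*\colon\hat\pi_1N\to\hat\pi_1N'$. Write $\hMod(N,N')$ for the set of isotopy classes of spin maps. There is an exact sequence
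\[
\hat\pi_1N\longrightarrow\hMod(N)\longrightarrow\Mod(N)\longrightarrow1 .
\]
Orientation-preserving spin maps act transitively on the spin bundle of $\widetilde N$, which is simply connected. Hence $\hMod^+(N)$ is the mapping class group of $N$ rel a ball, and $z$ represents the twist about the boundary of the ball.

\subsection{Isotropy representations}
Let $\hat K$ be a central extension of a group $K$ by $\langle z\rangle$. We write $\hat H$ for the preimage of $H\le K$. A \emph{spin action} is an action of $K$ on a 3-manifold $X$ with simply connected components, lifted to an action of $\hat K$ on the spin bundle in which $z$ is the deck transformation.

Suppose $H\le K$ fixes $x\in X$. An invariant metric and a spin frame at $x$ give a homomorphism
\[
\sigma_x\colon\hat H\to SU(2),\qquad \sigma_x(z)=-1,
\]
which is well defined up to conjugacy. The derivative of $h$ at $x$ is $\e(h)\operatorname{Ad}\sigma_x(h)$. We write $\e\sigma$ for the homomorphism $h\mapsto\e(h)\sigma(h)$.

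\begin{lemma}\label{lem:fixed}
Consider a spin action on $X=S^3$ or $\R^3$ in which $K$ acts faithfully. Let $H\le K$ have a fixed point. Then one of the following holds.
\begin{enumerate}
\item[(a)] $X^H$ is connected of positive dimension, and $\sigma_x\sim\sigma_y\sim\e\sigma_x$ for all $x,y\in X^H$.
\item[(b)] $X=\R^3$, and $X^H$ is a point.
\item[(c)] $X=S^3$, and $X^H$ consists of two points $x,y$ with the same stabilizer and $\sigma_y\sim\e\sigma_x$.
\end{enumerate}
If $H$ is the stabilizer of some point, then the points with stabilizer $H$ are dense in $X^H$.
\end{lemma}

\begin{proof}
On $S^3$ we may assume that the action is linear, so $X^H$ is a great subsphere. The antipodal map lifts to $(1,-1)\in SU(2)\times SU(2)=\Spin(4)$. This element commutes with orientation-preserving spin isometries. The others exchange the two factors, so they conjugate it to $z\cdot(1,-1)$. Thus $\sigma_{-x}\sim\e\sigma_x$ for every fixed point $x$.

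On $\R^3$ we use Smith theory. The fixed set of a diffeomorphism of $\R^j$ of prime order $p$, with $j\le3$, is a $\Z/p$-acyclic submanifold. It has dimension two only if $p=2$, so it is again a Euclidean space. By induction $X^H$ is a Euclidean space when $H$ is solvable. Otherwise $H\le O(3)$ contains the tetrahedral group, whose fixed set is then a single point.

Representations of finite groups are rigid, so the class of $\sigma_x$ is constant on a connected fixed set. If $H$ fixes a unit tangent vector, viewed as an imaginary quaternion $u$, then $u^{-1}\sigma_xu=\e\sigma_x$. This proves the trichotomy.

Density is clear in cases (b) and (c). In case (a), for each $g\notin H$ the set $X^g\cap X^H$ is a proper closed totally geodesic submanifold of $X^H$. These sets are nowhere dense and form a locally finite family.
\end{proof}

Next we describe necks. Given $\sigma$ and $\e$, let $S_\sigma$ be the 3-sphere with the suspended linear spin action whose north pole $n$ has representation $\sigma$. By the proof above, its south pole $s$ has representation $\e\sigma$.

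Suppose $x$ and $y$ are $H$-fixed points with $\sigma_x\sim\sigma$ and $\sigma_y\sim\e\sigma$. Small invariant open balls about them can be identified with $S_\sigma\setminus\{s\}$ and $S_\sigma\setminus\{n\}$, respecting orientations and spin actions. Deleting $x$ and $y$ and gluing along $S_\sigma\setminus\{n,s\}$ gives a spin action on the connected sum.

Conversely, finite actions on $S^2$ are linear. So an invariant sphere whose sides are preserved has a neighborhood of the form $S_\sigma\setminus\{n,s\}$. Cutting along the sphere and capping with linear balls gives a spin action in which the two centers have representations $\sigma$ and $\e\sigma$.

\subsection{Recognizing a mapping class}
From now on $M$ is closed, connected and not prime. Write
\[
M=P_1\#\cdots\#P_k\ \#\ \#^n(S^1\times S^2),\qquad \pi=A_1*\cdots*A_k*F_n,
\]
where each $P_i\neq S^3$ is irreducible and all summands are attached to a central punctured 3-sphere. The group $\pi$ has trivial center. Put $\hat\pi=\hat\pi_1M$. A \emph{factor} of $\pi$ is a conjugate of some $A_i$. By the Kurosh theorem, isomorphisms take factors to factors.

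Let $A$ be a factor. A \emph{core} of $\widetilde M/A$ is a compact connected codimension-zero submanifold, bounded by spheres, whose inclusion is an isomorphism on fundamental groups. A \emph{capping} of a core is a closed manifold obtained from it by attaching balls.

\begin{lemma}\label{lem:cores}
Every compact subset of $\widetilde M/A$ lies in the interior of a core. If $C\subset\operatorname{Int}C'$ are cores, then a capping of $C'$ is also a capping of $C$.
\end{lemma}

\begin{proof}
The lifts of the standard spheres cut $\widetilde M/A$ into a tree of pieces. One piece is a punctured $P_i$. Each of the others is $S^3$ or $\R^3$ with a locally finite family of disjoint balls removed. Take a finite connected union of pieces containing the first piece and the given compact set. Truncate each noncompact piece along a large sphere that avoids the removed balls. The result is a core.

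For the second claim, van Kampen's theorem shows that each complementary region of $C$ in a capping of $C'$ is simply connected and bounded by one sphere. It is therefore a ball.
\end{proof}

By Smale and Cerf, two cappings of a core are related by a diffeomorphism that is the identity on the core, and it is unique up to isotopy rel the core. By Lemma~\ref{lem:cores}, any two cores lie in a third. So all cappings of all cores are identified by spin maps that are canonical up to isotopy. We denote the resulting manifold by $P_A$. It satisfies $\hat\pi_1P_A=\hat A$, and $P_{A_i}=P_i$.

A spin map $f\colon M\to M'$ takes cores to cores, so it induces a \emph{factor map}
\[
f_A\in\hMod(P_A,P'_{f_*A}).
\]
During an isotopy of $f$, the images of a core remain inside a single larger core. By isotopy extension, $f_A$ depends only on the class of $f$. Factor maps are compatible with composition. Moreover, $f_A$ has the same sign as $f$ and induces $f_*|_{\hat A}$.

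\begin{proposition}\label{prop:recognize}
Let $M$ and $M'$ be as above.
\begin{enumerate}
\item[(a)] For a closed irreducible $P\ne S^3$, the kernel of $\hMod^+(P)\to\Aut(\pi_1P)$ is generated by $z$. It is trivial exactly when $P$ is a lens space.
\item[(b)] A class $f\in\hMod(M,M')$ is determined by its sign, by $f_*$, and by its factor maps.
\item[(c)] Let $\theta\colon\pi\to\pi'$ be an isomorphism such that each $\theta|_{A_i}$ is induced by an orientation-preserving spin map $P_{A_i}\to P'_{\theta A_i}$. Then $\theta$ is induced by an orientation-preserving spin map $M\to M'$.
\item[(d)] Let $\theta\colon\hat\pi\to\hat\pi'$ be an isomorphism, and let $h_i\in\hMod^+(P_{A_i},P'_{\theta A_i})$ induce $\theta|_{\hat A_i}$. Then some $f\in\hMod^+(M,M')$ has $f_*=\theta$ and $f_{A_i}=h_i$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau_i$ be the twist about the sphere cutting off $P_i$, and let $\tau_j'$ be the twist about the non-separating sphere of the $j$th copy of $S^1\times S^2$. Lift them so as to be the identity over the base lift of the central piece. They commute and have order at most two.

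These twists generate the kernel of $\Mod^+(M)\to\Out(\pi)$, by \cite[Proposition~2.1]{HW} and \cite[Proposition~1.2]{Mc}. Rotating the central piece shows that $z=\tau_1\cdots\tau_k$; compare \cite[Section~2]{CT}. Since $\pi$ has trivial center, it follows that the twists generate the kernel $\mathcal K$ of $\hMod^+(M)\to\Aut(\pi)$.

A lifted twist changes by $z$ on crossing a twisted neck. Therefore $\tau_i$ acts trivially on $\hat\pi$, and $(\tau_i)_{A_l}=z^{\delta_{il}}$. Likewise $(\tau'_j)_{A_l}=1$, and $\tau'_j$ acts on $\hat\pi$ by multiplying the $j$th free generator by $z$. If $z=1$ in $\hMod(P_i)$, then the boundary twist of the punctured $P_i$ is trivial rel boundary, so $\tau_i=1$.

For (a), represent an element of the kernel by a map that is the identity on a ball, and extend it by the identity over $P\#P$. The extension lies in $\mathcal K$. Its first factor map is the given element, which is thus a power of $z$. The second sentence of (a) is due to Hendriks and Friedman--Witt \cite{He,FW}; see \cite[Section~2]{CT} for this formulation.

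For (b), let $f=\prod\tau_i^{a_i}\prod(\tau_j')^{b_j}$ act trivially on $\hat\pi$ and have trivial factor maps. Then every $b_j$ is even. Also $z^{a_i}=1$ in $\hMod(P_i)$, so $\tau_i^{a_i}=1$. Hence $f=1$.

For (c), the given maps identify the summands $P_i$ with the irreducible summands of $M'$. By Grushko's theorem, $M$ and $M'$ have the same number of summands $S^1\times S^2$. So there is an orientation-preserving $g\colon M\to M'$ such that $g_*^{-1}\theta$ restricts to a conjugation on each $A_i$. Every such automorphism is induced by an orientation-preserving diffeomorphism; see \cite[proof of Proposition~2.2]{HW} or \cite[Section~4]{BT}.

For (d), use (c) to find $f$ inducing the same isomorphism $\pi\to\pi'$ as $\theta$. By (a), $f_{A_i}$ and $h_i$ differ by a power of $z$, which we remove using $\tau_i$. Now $f_*$ and $\theta$ differ by a homomorphism $\pi\to\langle z\rangle$ that vanishes on every $A_i$. We remove this using the $\tau_j'$, which does not change the maps $f_{A_i}$.
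\end{proof}

\section{Splittings and vertex models}\label{sec:splittings}

Fix a finite group $G\le\Mod(M)$. Let $1\to\pi\to E\to G\to1$ be the pullback of $\Aut(\pi)\to\Out(\pi)$.

\begin{definition}
A \emph{spin extension} of $G$ is an extension $1\to\hat\pi\to\hat E\to G\to1$ together with a homomorphism $\mu\colon\hat E\to\hMod(M)$. We require that $\mu$ covers the inclusion of $G$, that it restricts to the natural map on $\hat\pi$, and that $\mu(g)_*$ is conjugation by $g$ for all $g\in\hat E$.
\end{definition}

In every case $\hat E/\langle z\rangle=E$. If some $P_i$ is not a lens space, then $\hat\pi$ injects into $\hMod(M)$ by Proposition~\ref{prop:recognize}(a). The only spin extension is then the preimage of $G$.

If every $P_i$ is a lens space, parts (a) and (b) of the proposition embed $\hMod(M)$ in $\Aut(\hat\pi)\times\{\pm1\}$. A spin extension is then just a group extension inducing the given outer action on $\hat\pi$. Since $\hat\pi$ has center $\Z/2$, there are either none or $|H^2(G;\Z/2)|$ of these.

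\subsection{Splittings}

\begin{definition}
A \emph{splitting} is a cocompact action of $E$ on a tree $T$, without inversions, such that $\pi$ acts freely on edges and each group $\pi_v=\pi\cap E_v$ is trivial or a factor. It is \emph{reduced} if, whenever $E_e=E_v$ for an endpoint $v$ of an edge $e$, the two endpoints of $e$ lie in the same orbit.
\end{definition}

Splittings exist by \cite[Theorem~6.1]{HK}; the tree dual to the sphere system of \cite{BT} is one, after subdivision. Collapsing the orbits of edges that violate the last condition gives a reduced splitting.

Edge groups are finite. Each factor fixes exactly one vertex, and each vertex group is either finite or normalizes a factor. So a vertex group of one splitting fixes a vertex in every other. All splittings therefore have the same \emph{elliptic} subgroups, that is, subgroups fixing a vertex.

\begin{definition}
Let $H$ be an edge group, with normalizer $N(H)=N_E(H)$ and fixed subtree $T^H$. A vertex $v\in T^H$ is \emph{terminal} if $E_v$ is infinite or $N_{E_v}(H)\ne H$. Let $b(H)$ be the first Betti number of the finite graph $T^H/N(H)$, and let $c(H)$ be the number of its terminal vertices.
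\end{definition}

\subsection{Vertex models}

\begin{definition}\label{def:model}
A \emph{vertex model} for $\hat E$ over $T$ is a spin action of $\hat E$ on a 3-manifold $X=\bigsqcup_vX_v$, with one component for each vertex. We require that $gX_v=X_{gv}$, that the orientation character is $\e$, that $E_v$ acts faithfully on $X_v$, and that the following hold.
\begin{enumerate}
\item[(i)] If $\pi_v=1$, then $X_v=S^3$.
\item[(ii)] If $\pi_v=A$ is a factor, then $X_v$ is the universal cover of $P_A$, with $\hat A$ acting by deck transformations. Each $g\in\hat E$ induces the class $\mu(g)_A$ in $\hMod(P_A,P_{gAg^{-1}})$.
\end{enumerate}
\end{definition}

The component $X_v$ is $S^3$ when $E_v$ is finite, and it is $\R^3$ otherwise. It is enough to give the action of $\hat E_v$ on $X_v$ for one vertex in each orbit. One then induces up to $\hat E$ and uses $\mu(g)_A$ to identify the translated components.

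\begin{remark}\label{rmk:vertices}
The choices at a vertex are very limited. If $E_v$ is finite, the action is linear, so there are finitely many possibilities up to conjugacy. When $\pi_v=1$ and $G$ preserves orientation, they are the embeddings $\hat E_v\to\Spin(4)$ taking $z$ to $(-1,-1)$.

Suppose $\pi_v=A$ is a factor, and let $E_v$ act faithfully on $\widetilde P_A$ with character $\e$, extending the deck action. If $P_A$ is not a lens space, Proposition~\ref{prop:recognize}(a) shows that exactly one spin lift satisfies (ii): each $g$ must act by the lift in the class $\mu(g)_A$. If $P_A$ is a lens space, every spin lift extending the deck action of $\hat A$ satisfies (ii).

When $A$ is infinite, the action of $E_v$ belongs to the classical irreducible theory. It exists when $E_v$ has no nontrivial finite normal subgroup, and it is unique up to conjugacy. This rests on Mostow rigidity, on \cite{Z82,Z86} for Haken manifolds, and on \cite{MeSc,LR} for Seifert fibered ones. None of our proofs uses these last facts.
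\end{remark}

\begin{definition}
A \emph{gluing} of a vertex model is an equivariant injection $e\mapsto x_e$ from the oriented edges of $T$ into $X$. We require that $x_e$ lies in the component of the initial vertex of $e$, and that $\sigma_{x_{\bar e}}\sim\e\sigma_{x_e}$, where $\bar e$ is the reversed edge.
\end{definition}

The stabilizer of $x_e$ is exactly $E_e$. So a model with a gluing satisfies condition (1) of the theorem below.

\section{Nielsen realization}\label{sec:main}

We now prove the main theorem, using five lemmas that occupy the rest of the section.

\begin{theorem}\label{thm:main}
Let $G\le\Mod(M)$ be finite, and let $T$ be any reduced splitting of $E$. Then $G$ is realizable if and only if some spin extension has a vertex model $X$ over $T$ with the following properties.
\begin{enumerate}
\item For every edge $e=[v,w]$, the group $E_e$ is the stabilizer of a point $x\in X_v$ and of a point $y\in X_w$, with $\sigma_y$ conjugate to $\sigma_x$ or to $\e\sigma_x$.
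\item Every isolated edge group $H$ satisfies $2b(H)+c(H)\le2$.
\item Let $H$ be an isolated edge group. If $x,y\in X^H$ lie in different noncompact components of $X$, then $\sigma_y\sim\e\sigma_x$. If $b(H)=1$, then $\sigma_{tx}\sim\sigma_x$ for all $x\in X^H$ and $t\in N(H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $G$ is realizable. Lemma~\ref{lem:cut} gives a spin extension and a vertex model with a gluing over some splitting. Lemma~\ref{lem:transfer} turns this into a vertex model over $T$ satisfying (1)--(3).

Conversely, suppose $X$ satisfies (1)--(3). Lemma~\ref{lem:rewire} changes the edges of $T$ so that $X$ has a gluing. Lemma~\ref{lem:glue} then produces a realization.
\end{proof}

The first two lemmas pass between actions and gluings.

\begin{lemma}\label{lem:cut}
If $G$ is realizable, then some spin extension has a vertex model with a gluing over some splitting.
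\end{lemma}

\begin{proof}
Let $\hat E$ be the group of all spin maps covering elements of the action, and let $\mu$ take isotopy classes. This is a spin extension.

By the equivariant sphere theorem \cite{MSY}, \cite[Theorem~4.1]{Du}, there is an invariant union of disjoint spheres such that cutting and capping leaves irreducible manifolds. If an element exchanges the sides of a sphere, replace that sphere and its translates by the boundaries of invariant tubular neighborhoods. The tree dual to the lifted spheres in $\widetilde M$ is now a splitting.

Cut $\widetilde M$ along the lifted spheres and cap equivariantly with linear balls, obtaining $X$. Each $E_v$ acts faithfully, because an isometry of $\widetilde M$ that fixes an open set is trivial. If $\pi_v=A$ is a factor, the piece at $v$ descends to a core of $\widetilde M/A$ with capping $X_v/A$. So Definition~\ref{def:model}(ii) holds by the definition of factor maps. By the description of necks in Section~\ref{sec:background}, the centers of the caps form a gluing.
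\end{proof}

\begin{lemma}\label{lem:glue}
If some spin extension has a vertex model with a gluing over some splitting, then $G$ is realizable.
\end{lemma}

\begin{proof}
Choose an invariant family of disjoint balls about the points $x_e$. For one edge in each orbit, form the $\hat E_e$-equivariant connected sum at $x_e$ and $x_{\bar e}$. Translate these necks by $\hat E$. The result is a simply connected oriented manifold $Y$ with a cocompact spin action of $\hat E$, with orientation character $\e$.

The group $\pi$ acts freely on $Y$. So $M'=Y/\pi$ is a closed manifold with a $G$-action, and $\hat\pi_1M'=\hat\pi$. If $\pi_v=A$ is a factor, the part of $X_v$ outside the balls descends to a core of $Y/A$ with capping $X_v/A=P_A$. This identifies $P'_A$ with $P_A$. Under these identifications, the spin map $g\in\hat E$ of $M'$ has factor maps $\mu(g)_A$.

By Proposition~\ref{prop:recognize}(d), there is $f\in\hMod^+(M',M)$ such that $f_*$ and all $f_{A_i}$ are the identity. Since $f$ commutes with $\hat\pi$, the map $f_A$ is the identity for every factor $A$. Hence, for $g\in\hat E$, the classes $fgf^{-1}$ and $\mu(g)$ have the same sign, the same action on $\hat\pi$, and the same factor maps. They are equal by Proposition~\ref{prop:recognize}(b). Conjugating the action on $M'$ by a representative of $f$ therefore realizes $G$.
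\end{proof}

The next lemma shows that local data spread along fixed subtrees. In particular, an edge group has isolated fixed points in all the relevant components of $X$ or in none.

\begin{lemma}\label{lem:spread}
Let $X$ be a vertex model satisfying \textup{(1)} over any splitting $T$, and let $H$ be an edge group. Then $H$ is the stabilizer of a point of $X_u$ for every vertex $u\in T^H$. For all $x,y\in X^H$, we have $\sigma_y\sim\sigma_x$ or $\sigma_y\sim\e\sigma_x$. If $H$ is isolated, then every point of $X^H$ and every edge of $T^H$ has stabilizer exactly $H$.
\end{lemma}

\begin{proof}
Suppose $H$ is the stabilizer of a point of $X_u$, and let $f=[u,u']$ be an edge of $T^H$. Let $x\in X_u$ and $y\in X_{u'}$ be the points given by (1) for $f$. Both are fixed by $H\le E_f$. By Lemma~\ref{lem:fixed}, there are points with stabilizer $H$ arbitrarily near $x$. The actions of $E_f$ near $x$ and $y$ are linear and isomorphic, so there are such points near $y$ as well. The representations of $\hat H$ at $x$ and $y$ agree up to $\e$.

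The first two claims now follow by induction along $T^H$, using Lemma~\ref{lem:fixed} within each component. If $H$ is isolated, density implies that every point of $X^H$ has stabilizer $H$. By (1), each edge of $T^H$ has the same stabilizer as such a point.
\end{proof}

We can now move from an unknown sphere system to the chosen splitting.

\begin{lemma}\label{lem:transfer}
Suppose $\hat E$ has a vertex model $X'$ with a gluing over a splitting $T'$. Then it has a vertex model satisfying \textup{(1)--(3)} over every reduced splitting $T$.
\end{lemma}

\begin{proof}
\emph{Vertex groups.} Each vertex group $E_v$ of $T$ is a maximal elliptic subgroup. Indeed, suppose $E_v\le E_u$ with $u\ne v$. Then $E_v$ fixes the first edge of the path from $v$ to $u$, so it equals that finite edge group. Since $T$ is reduced, the next vertex lies in the orbit of $v$, and so it has the same stabilizer. Continuing along the path gives $E_u=E_v$.

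Consequently there is an equivariant map $v\mapsto v'$ from the vertices of $T$ to those of $T'$ with $E_{v'}=E_v$. Taking $X_v$ to be a copy of $X'_{v'}$ defines a vertex model over $T$.

\emph{Edge groups.} Let $e=[v,w]$ be an edge of $T$, and put $H=E_e$. We show that $H$ is an edge group of $T'$. Choose an equivariant map $q\colon T'\to T$ taking vertices to vertices and edges to reduced edge paths. We claim that the subtree $q(T'^H)$ contains $e$.

If $H$ differs from both $E_v$ and $E_w$, then neither of these groups fixes $e$. So $q(v')$ and $q(w')$, which they fix, lie on opposite sides of $e$. If instead $H=E_v$, say, then $w=tv$ for some $t\in E$. Comparing orders gives $E_w=H$, so $t\in N(H)$. As there are no inversions, $t$ is a translation whose axis contains $e$. The $t$-invariant subtree $q(T'^H)$ contains this axis. This proves the claim.

Thus some edge of $T'^H$ maps over $e$. Its stabilizer contains $H$ and fixes $e$, so it equals $H$. Applying Lemma~\ref{lem:spread} to $T'$ at the vertices $v'$ and $w'$ now proves (1).

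\emph{Condition \textup{(2)}.} Let $H$ be an isolated edge group of $T$. By Lemma~\ref{lem:spread}, all edges of $T^H$ and of $T'^H$ have stabilizer $H$. We first check that $b(H)$ and $c(H)$ are the same for the two trees.

In either tree, $b(H)$ is the rank of the free group obtained from $N(H)$ by killing its elliptic elements. A vertex group properly containing $H$ fixes no edge, so it fixes a single vertex and is maximal elliptic. Hence, in either tree, $c(H)$ counts the $N(H)$-conjugacy classes of maximal elliptic subgroups $K\supsetneq H$ such that $K$ is infinite or $N_K(H)\ne H$.

For $u\in T'^H$, the gluing embeds the edges of $T'^H$ leaving $u$ into $(X'_u)^H$. This set is one point if $E_u$ is infinite. Otherwise it is two points, which are exchanged by any element of $N_{E_u}(H)\setminus H$. So every vertex of the connected graph $T'^H/N(H)$ has valence at most two, and terminal vertices have valence one. The graph is therefore a segment with at most two terminal vertices, or a circle with none. This is (2).

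\emph{Condition \textup{(3)}.} The tree $T'^H$ has valence at most two. Orient it. The representation of $\hat H$ changes by $\e$ across each edge, and again between the two fixed points in a 3-sphere. So all points at which an edge departs have the same representation $\sigma$, and all points at which an edge arrives have representation $\e\sigma$.

Two vertices with infinite stabilizer must be the two ends of $T'^H$, which gives the first part of (3). If $b(H)=1$, then $T'^H$ is a line on which $N(H)$ acts by translations. This action preserves the sets of departure and arrival points, which gives the second part.
\end{proof}

A model satisfying (1)--(3) may have no gluing over $T$, because an isolated edge group has at most two fixed points in each component. The last lemma removes this obstacle.

\begin{lemma}\label{lem:rewire}
Let $X$ be a vertex model over $T$ satisfying \textup{(1)--(3)}. Then there is a splitting $T_1$, with the same vertices as $T$, over which $X$ has a gluing.
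\end{lemma}

\begin{proof}
First consider the edges whose group $H$ is not isolated. We keep these edges. At either end, Lemma~\ref{lem:fixed} gives infinitely many orbits of points with stabilizer $H$, and all of them have representation $\sigma\sim\e\sigma$. So we can assign distinct orbits of points to the finitely many orbits of oriented edges of this kind.

Now take one isolated edge group $H$ from each conjugacy class. By Lemma~\ref{lem:spread}, $Q=N(H)/H$ acts on $T^H$ with trivial edge stabilizers. By Bass--Serre theory, there are representatives $v_1,\dots,v_m$ of the vertex orbits such that
\[
Q=Q_{v_1}*\cdots*Q_{v_m}*F_{b(H)}.
\]
The group $Q_{v_i}$ is trivial unless $v_i$ is terminal. By (2), there are two cases.
\begin{itemize}
\item $b(H)=0$. Then $m\ge2$. Renumber so that only $v_1$ and $v_m$ can be terminal, and so that $E_{v_1}$ is infinite if any $E_{v_i}$ is.
\item $b(H)=1$. Then no vertex is terminal, and $Q=\langle t\rangle$ is infinite cyclic.
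\end{itemize}

Replace the edges of $T^H$ by the $Q$-orbits of new edges $[v_i,v_{i+1}]$ for $i<m$, together with the orbit of $[v_m,tv_1]$ in the second case. The new graph is the Bass--Serre tree of the displayed free product, with its vertex groups arranged along a segment or a circle. It has the same vertices as $T^H$.

Make the corresponding replacement for each conjugate of $H$. The subtrees being replaced have no edges in common, since all edges of $T^H$ have stabilizer exactly $H$. Replacing edge-disjoint subtrees by trees on the same vertex sets preserves the homotopy type. So the result $T_1$ is a tree, and it is a splitting.

It remains to attach the new edges. Choose $x_1\in X_{v_1}^H$ and put $\sigma=\sigma_{x_1}$. If $E_{v_1}$ is finite, let $y_1$ be the other fixed point in $X_{v_1}$. For each $i>1$ with $E_{v_i}$ finite, Lemmas~\ref{lem:fixed} and~\ref{lem:spread} let us label the two points of $X_{v_i}^H$ so that
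\[
\sigma_{x_i}\sim\sigma,\qquad\sigma_{y_i}\sim\e\sigma .
\]
If $E_{v_m}$ is infinite, let $y_m$ be the unique fixed point in $X_{v_m}$. Then $E_{v_1}$ is infinite too, so $\sigma_{y_m}\sim\e\sigma$ by (3).

Attach $[v_i,v_{i+1}]$ at $x_i$ and $y_{i+1}$. If $b(H)=1$, attach $[v_m,tv_1]$ at $x_m$ and $ty_1$; here $\sigma_{ty_1}\sim\e\sigma$ by (3). We have used two points of $X_{v_i}$ only when $v_i$ is not terminal, and then they lie in different $N(H)$-orbits. All the chosen points have stabilizer exactly $H$, so they lie in distinct $E$-orbits. Extending equivariantly gives a gluing.
\end{proof}

\section{Outer automorphisms and examples}\label{sec:out}

Now let $G\le\Out(\pi)$ be finite, with preimage $E\le\Aut(\pi)$. Call a character $\e\colon G\to\{\pm1\}$ \emph{allowed} if each $g\in G$ is induced by some diffeomorphism of $M$ of sign $\e(g)$. For the outer automorphisms induced by diffeomorphisms, see \cite[Section~4]{BT}.

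A \emph{plain vertex model} consists of an allowed character and, for one vertex $v$ in each orbit, a faithful action of $E_v$ on $X_v$ with that orientation character. Here $X_v=S^3$ if $\pi_v=1$. Otherwise $X_v=\widetilde P_{\pi_v}$, and the action must extend the deck action. As before, we induce these actions up to an action of $E$ on $X=\bigsqcup X_v$, oriented so that its character is $\e$.

\begin{theorem}\label{thm:out}
Let $T$ be any reduced splitting of $E$. Then $G$ lifts to $\Diff(M)$ if and only if there is a plain vertex model over $T$ such that
\begin{enumerate}
\item for every edge $e=[v,w]$, the group $E_e$ is the stabilizer of a point of $X_v$ and of a point of $X_w$, with isomorphic tangent representations, and
\item every isolated edge group $H$ satisfies $2b(H)+c(H)\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
A lift of $G$ gives a realizable subgroup of $\Mod(M)$ with the same extension $E$. Apply Theorem~\ref{thm:main} and forget the spin lifts.

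For the converse, run the proofs of Lemmas~\ref{lem:spread} and~\ref{lem:rewire} with tangent representations in place of the $\sigma_x$. Now $\sigma$ and $\e\sigma$ become the same representation, so condition (3) is not needed. We obtain a tree $T_1$ and attaching points with isomorphic tangent representations at the two ends of each edge. Multiplying an intertwiner by $-1$ reverses its orientation, so the equivariant connected sums can be formed compatibly with orientations. As in Lemma~\ref{lem:glue}, this gives a $G$-action on a closed oriented manifold $M'$ with fundamental group $\pi$, inducing the given outer action.

For a factor $A=\pi_v$ at one of the chosen vertices, we have $P'_A=P_A$. For $g\in E$, choose a spin map $\phi$ of $M$ of sign $\e(g)$ that induces conjugation by $g$ on $\pi$. The composite
\[
P'_{gAg^{-1}}\xrightarrow{\ g^{-1}\ }P'_A=P_A\xrightarrow{\ \phi_A\ }P_{gAg^{-1}}
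\]
preserves orientation and induces the identity on $gAg^{-1}$. By Proposition~\ref{prop:recognize}(c), some diffeomorphism $M'\to M$ induces the identity on $\pi$. Conjugating by it lifts $G$.
\end{proof}

We illustrate the two theorems on $M_n=\#^n(S^1\times S^2)$ with $n\ge2$. Here Proposition~\ref{prop:recognize} gives $\Mod^+(M_n)=\Out(F_n\times\Z/2)$, in agreement with \cite{BBP}. Chen and Tshishiku \cite{CT} showed that every involution in the twist subgroup is realizable. The following covers all orientation-preserving involutions.

\begin{corollary}\label{cor:involution}
An involution in $\Mod^+(M_n)$ is realizable if and only if it has a spin extension in which every involution of $E$ with infinite centralizer lifts to elements of order four.
\end{corollary}

\begin{proof}
Nontrivial finite subgroups of $E$ have order two. In a reduced splitting, a nontrivial edge group thus equals the adjacent vertex groups, and it is centralized by a translation, as in Lemma~\ref{lem:transfer}. An involution that fixes no edge has finite centralizer. So the involutions in the statement are exactly the generators of the nontrivial edge groups $H$.

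If (1) holds, then $\hat H$ embeds in $SU(2)$, so $\hat H\cong\Z/4$. Conversely, suppose this is so for all such $H$. When $\hat E_v\cong\Z/4$, send a generator to $(i,i)\in\Spin(4)$. When $\hat E_v\cong(\Z/2)^2$, map it onto the center of $\Spin(4)$. The two embeddings of $\Z/4$ in $SU(2)$ are conjugate, so (1) holds. No edge group is isolated.
\end{proof}

\begin{example}\label{ex:twist}
Let $E=(\langle a_1\rangle\times\Z)*(\langle a_2\rangle\times\Z)$ with $a_1^2=a_2^2=1$. Map $E$ to $\Z/2$ by sending each $a_i$ to the generator and killing both copies of $\Z$. The kernel is $F_3$. There are central extensions $\hat E$ with any prescribed values of $\hat a_1^2,\hat a_2^2\in\langle z\rangle$. Each defines an involution in $\Mod^+(M_3)$, and the other spin extension of that involution changes both values. By Corollary~\ref{cor:involution}, the involution is realizable exactly when $\hat a_1^2=\hat a_2^2$. All these involutions have the same image in $\Out(F_3)$.
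\end{example}

\begin{example}\label{ex:star}
Let $G$ be the alternating group on five letters, and let $H$ be the stabilizer of a letter. Take a star with three edges, with vertex groups $G$ and edge groups $H$. Its fundamental group maps onto $G$ with kernel $F_{12}$, and this embeds $G$ in $\Out(F_{12})$.

Let each vertex group act on $S^3$ as the rotation group of the regular 4-simplex. Then $H$ is the stabilizer of a vertex of the simplex, so (1) holds. Since $H$ is self-normalizing, $T^H$ is a copy of the star and $b(H)=c(H)=0$. Thus $G$ lifts to $\Diff(M_{12})$. However, no lift has an invariant sphere system dual to this splitting. If one did, the tetrahedral group $H$ would fix three points in the central 3-sphere, which is impossible.
\end{example}

\begin{example}
Let the same group $G$ act on a rose with $a$ fixed petals and one free orbit of petals. Condition (1) holds for the suspension of the icosahedral action. For $a\ge1$, the group $G$ is an isolated edge group in every model satisfying (1), with $b(G)=a$ and $c(G)=0$. So $G\le\Out(F_{a+60})$ lifts to $\Diff(M_{a+60})$ exactly when $a\le1$.
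\end{example}

\begin{remark}\label{rmk:s1s2}
The whole group $\Mod(S^1\times S^2)\cong(\Z/2)^3$, computed by Gluck \cite{Gl}, is realizable. Let $R_t$ be the half-turn about the axis $(\cos\frac t2,\sin\frac t2,0)$, and let $r=\operatorname{diag}(1,-1,1)$. The involutions $(t,x)\mapsto(t,R_tx)$, $(t,x)\mapsto(-t,rx)$ and $(t,x)\mapsto(t,-x)$ commute. The first represents the sphere twist, and together they represent generators.
\end{remark}

\section{Open questions}\label{sec:questions}

The proof of Lemma~\ref{lem:rewire} involves choices, such as the order of the necks along a fixed axis. Different choices realize the same subgroup of $\Mod(M)$.

\begin{question}
Which of these choices give conjugate actions? More generally, how can one list the conjugacy classes of realizations of a given finite subgroup?
\end{question}

We have considered only closed orientable manifolds. Boundary introduces compressing disks, and non-orientability introduces two-sided projective planes.

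\begin{question}
Can realizability be tested on a single reduced splitting for every compact 3-manifold?
\end{question}

\end{document}
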